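# Pareto Optimality under Convex Loss-Based Rules Requires One Parameter per Candidate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reward model trained on pairwise comparisons can rank response B above response A although every voter prefers A. The known examples of this failure of Pareto optimality (PO) are specially constructed. Hollender and Kraiczy (2026) showed that it disappears for a uniform continuum of comparisons, and proposed curating and reweighting data as a way to enforce PO.

We show that on typical finite data this is impossible unless the model is as large as a lookup table. We allow arbitrary features, comparison weights, convex losses and convex regularizers, all tailored to the dataset before the votes are seen. Suppose that $m$ candidates in dimension $d\ge9$ are randomly perturbed and all pairs are compared. Then the best rule with $K<m$ parameters guarantees PO on a fraction $(K/m)^2+o(1)$ of the pairs. This fraction is attained by running the Borda count on $K+1$ candidates and ignoring the rest, so PO requires $(1-o(1))m$ parameters. For linear rewards with $d\geq 6$, no dataset in general position, however large, guarantees PO on more than $4d$ disjoint pairs.

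We also show what dataset design can achieve. A comparison distribution enforces PO under the Bradley–Terry loss if and only if it is elliptical, and an explicit finite lattice design enforces it exactly on any finite set of rational candidates.

## 1 Introduction

Reward models for alignment are usually fitted by minimizing a loss over pairwise comparisons of responses (Christiano et al., 2017). The labels come from annotators or from written principles (Bai et al., 2022). Because these sources disagree, the loss acts as a voting rule. The least one can ask of such a rule is *Pareto optimality* (PO): if all voters prefer $a$ to $b$, then $a$ should get the higher reward.

With one free reward per response and all pairs compared, Bradley–Terry training reproduces the Borda ranking and satisfies PO (Anderson et al., 2009; Siththaranjan et al., 2024). With fewer parameters it need not. Ge et al. (2024) gave a counterexample with linear voters and linear rewards. Hollender and Kraiczy (2026) gave counterexamples for polynomial rewards and for networks with one hidden layer. These examples place two candidates almost on top of each other and give all comparisons equal weight.

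Hollender and Kraiczy also proved that linear rewards satisfy PO when the comparisons are uniformly distributed on the sphere. This suggests that bad data are to blame, and they ask whether reweighting or collecting data can remove the failures. We study that question, and let the designer choose the features and the loss as well:

<p align="center"><i>Can Pareto optimality be enforced by designing the training problem?</i></p>

### 1.1 Our Contribution

We consider all rules that minimize a sum of per-comparison losses, each convex in the model's $K$ parameters. The rule may depend on the dataset in any way, but is fixed before the votes are seen. It *protects* a pair if it never violates a unanimous preference on that pair.

1. **More data does not help.** If the dataset is in general position, the number of disjoint protected pairs is bounded in terms of $K$ alone. For linear rewards in dimension $d\ge6$ it is at most $4d$ (Theorem 1).

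2. **The number of parameters that PO requires.** Our main result is that on well-separated data, $K$ parameters protect at most about $K^2/2$ pairs (Theorem 2). A lookup table on $K+1$ candidates attains this bound. For $m$ randomly perturbed candidates, PO therefore requires $(1-o(1))m$ parameters, and a rule with $o(m)$ parameters can fail on almost every pair (Corollary 1). This includes Gaussian candidates, whose population loss does satisfy PO.

3. **Data that do enforce PO.** The comparison distributions that enforce PO under the Bradley–Terry loss are exactly the elliptical ones (Theorem 3). Finite designs that enforce PO exist (Theorem 4), although by Theorem 1 they must rely on exact linear dependencies. Finally, $N$ Gaussian comparisons enforce PO up to a margin of about $N^{-1/2}$ (Proposition 2), and Theorem 2 limits how far reweighting can improve this.

The symbol ◆ indicates that a proof is in the appendix.

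### 1.2 Related Work

Halpern et al. (2026) survey the social choice approach to alignment. Several rules recover PO by treating pairs differently according to the votes they receive. These include the Copeland-based rule of Ge et al. (2024), the majority-weighted loss of Xiao et al. (2025), and the linear programs with per-candidate slack of Nasipuri et al. (2026). Procaccia et al. (2025) use weights that do not depend on the votes, in order to obtain clone robustness. We know of no earlier impossibility result for PO that allows arbitrary weights and features, or that applies to typical data.

Lemma 1 adapts an argument that Ramaswamy and Agarwal (2016) and Finocchiaro et al. (2021) use to bound the dimension of convex surrogate losses. Theorem 1 uses standard rank bounds for perturbed identity matrices (see Alon, 2009). Claim 1 is a lower bound of the kind studied in halfspace discrepancy (Alexander, 1990), proved with positive definite kernels on the sphere (Schoenberg, 1942).

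The sufficiency part of Theorem 3 is close to the uniform-data theorem of Hollender and Kraiczy and to the work of Li and Duan (1989) on misspecified regression. The converse is in the spirit of Eaton (1986). Theorem 4 uses the smoothing property of discrete Gaussians (Micciancio and Regev, 2007). Proposition 2 is a routine uniform convergence argument, similar to those of Plan and Vershynin (2013); see Ge et al. (2026) for the related problem of estimating moments of the voter distribution.

## 2 Preliminaries

**Datasets and voters.** A *dataset* is a set $\mathcal C\subset\mathbb R^d$ of $m$ candidates together with a graph $E$ on $\mathcal C$ without isolated vertices. Its $N\ge2$ edges are the *comparisons*. We write $x_{ab}=a-b$. When a comparison is named by a single letter $k$, we fix one of its two orientations.

A *voter* is a vector $v\in\mathbb R^d$ with $\langle v,x_k\rangle\ne0$ for all $k\in E$. It prefers $a$ to $b$ *with margin* $\gamma\in[0,1)$ if $\langle v,x_{ab}\rangle>\gamma\|v\|\|x_{ab}\|$. When no margin is mentioned, $\gamma=0$. A *profile* is a finite list of voters $v_i$ with positive weights $\lambda_i$ summing to one. We write $p_{ab}$ for the total weight of the voters who prefer $a$ to $b$.

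We view vectors in $\mathbb R^E$ as antisymmetric arrays ($w_{ab}=-w_{ba}$) that vanish outside $E$. The inner product sums over unordered pairs. The ballot of a voter is the array $s(v)_{ab}=\operatorname{sgn}\langle v,x_{ab}\rangle$, and a profile has the array $s=\sum_i\lambda_is(v_i)$. Thus $p_{ab}=(1+s_{ab})/2$.

**Convex rules.** A *convex rule with $K$ parameters* consists of

- rewards $r_\theta:\mathcal C\to\mathbb R$, depending arbitrarily on $\theta\in\mathbb R^K$;
- convex losses $\ell_{ab},\ell_{ba}:\mathbb R^K\to\mathbb R$ for each comparison $ab$;
- a proper convex regularizer $\Psi:\mathbb R^K\to\mathbb R\cup\{\infty\}$.

Given a profile, the rule minimizes
$$\mathcal L_p(\theta)=\Psi(\theta)+\sum_{ab\in E}\big(p_{ab}\,\ell_{ab}(\theta)+p_{ba}\,\ell_{ba}(\theta)\big).$$
We assume only that a minimizer exists when every vote is evenly split, that is, when $p\equiv1/2$.

The main example is the *weighted Bradley–Terry rule*. It has a feature map $\phi:\mathcal C\to\mathbb R^K$ and weights $\omega_{ab}=\omega_{ba}\ge0$, and uses
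$$r_\theta(a)=\langle\theta,\phi(a)\rangle,\qquad \ell_{ab}(\theta)=\omega_{ab}\log\big(1+e^{r_\theta(b)-r_\theta(a)}\big),\qquad\Psi=0.$$
*Linear rewards* are the case $\phi(a)=a$. Other choices of $\phi$ give polynomials, or a linear head on any frozen network. Zero weights model the removal of data. The general definition also covers hinge and squared losses, rescaled comparisons, weight decay and norm constraints.

**Definition 1 (Protection).** A rule *protects* $ab$ *with margin* $\gamma$ if the following holds for both orientations of $ab$: whenever all voters prefer $a$ to $b$ with margin $\gamma$, every minimizer $\theta$ satisfies $r_\theta(a)>r_\theta(b)$. A rule satisfies *PO* if it protects every comparison with margin $0$.

A positive margin weakens the requirement. Throughout, $C$ and the constants in $O(\cdot)$ are absolute unless stated otherwise.

## 3 A First Obstruction: Data in General Position

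We begin by turning protection into a linear condition.

**Lemma 1.** *For every convex rule with $K$ parameters there is a subspace $W\subseteq\mathbb R^E$ of dimension at most $K$ with the following property. If the rule protects $ab$ with margin $\gamma$, then some $w\in W$ satisfies*
$$\langle w,s(v)\rangle>0\quad\text{for every voter $v$ that prefers $a$ to $b$ with margin $\gamma$.}\tag{1}$$

*Proof.* Let $\theta_0$ minimize the loss for $p\equiv1/2$. By the sum rule for subdifferentials (Rockafellar, 1970, Theorem 23.8), there are $g_0\in\partial\Psi(\theta_0)$ and $g_{ab}\in\partial\ell_{ab}(\theta_0)$ with $g_0+\frac12\sum_{ab\in E}(g_{ab}+g_{ba})=0$. Define
$$Y:\mathbb R^E\to\mathbb R^K,\qquad Ys=\tfrac12\sum_{ab\in E}s_{ab}(g_{ab}-g_{ba}),$$
and let $W$ be the range of $Y^\top$. For any profile, $Ys$ is a subgradient of $\mathcal L_p$ at $\theta_0$. So $\theta_0$ is a minimizer whenever $Ys=0$.

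Let $Q$ be the convex hull of the finitely many points $Ys(v)$, where $v$ ranges over the voters in (1). If $0\in Q$, some profile of such voters has $Ys=0$. Negating all its voters gives a second profile with $Ys=0$, in which everyone prefers $b$ to $a$. Since $\theta_0$ is a minimizer for both profiles, $ab$ is not protected. Hence $0\notin Q$, and some $y\in\mathbb R^K$ has positive inner product with every point of $Q$. Take $w=Y^\top y$. ∎

We call $w$ a *certificate* for $ab$. By Carathéodory's theorem, the two profiles in the proof need at most $K+1$ voters each.

A dataset is in *general position* if the difference vectors of any acyclic set of at most $d$ comparisons are linearly independent. This holds almost surely when the candidates have a joint density. In particular, it holds for any designed dataset after an arbitrarily small random perturbation.

**Theorem 1.** *Let $d\ge4$. Suppose that a convex rule with $K$ parameters protects $n$ pairwise disjoint comparisons of a dataset in general position. Then $n\le3\cdot5^K$. If $K\le(d-2)^2/2$, then $n\le4K$.*

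The size of the dataset does not appear in these bounds. For linear rewards and $d\ge6$, they give $n\le4d$.

*Proof.* Let $T$ be the set of these comparisons, and let $w^j$ be a certificate for $j\in T$. Consider $T'\subseteq T$ with $j\in T'$ and $|T'|\le d-1$. Adding one edge to a matching creates no cycle, so no other difference vector lies in the span of $\{x_k:k\in T'\}$. We can therefore choose $v_0$ orthogonal to these vectors and to no other difference vector.

By linear independence, we can also choose $v_1$ so that the numbers $\langle v_1,x_k\rangle$, $k\in T'$, have any prescribed signs, with a positive sign at $j$. For small $\eta>0$, the ballots of $v_0+\eta v_1$ and $-v_0+\eta v_1$ have these signs on $T'$ and are opposite elsewhere. Adding (1) for these two voters, and choosing the worst signs, gives
$$w^j_j>\sum_{k\in T'\setminus\{j\}}|w^j_k|.$$
Hence the $n\times n$ matrix $A_{jk}=w^j_k/w^j_j$ has rank at most $K$ and unit diagonal. In each row, any $q=d-2$ or fewer off-diagonal entries have absolute values summing to less than $1$.

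Outside its $q$ largest off-diagonal entries, a row has off-diagonal entries of size at most $1/q$. Its squared norm is thus at most $2+n/q^2$, and
$$n^2=(\operatorname{tr}A)^2\le\operatorname{rank}(A)\,\|A\|_F^2\le Kn\,(2+n/q^2).$$
For $K\le q^2/2$ this gives $n\le4K$.

For general $K$, each row has at most one off-diagonal entry of size at least $1/2$. These entries form a graph of out-degree at most one, which is 3-colorable. So some principal submatrix of order at least $n/3$ has all off-diagonal entries smaller than $1/2$ in size. Its rows lie in the $\ell_\infty$ unit ball of a space of dimension at most $K$, at mutual distances greater than $1/2$. By comparing volumes, there are at most $5^K$ of them. ∎

## 4 Arbitrary Features and Weights

To obtain a sharp bound when $K$ is large, we need a quantitative form of general position.

**Definition 2 (Separation).** A dataset is *$\delta$-separated*, for $0<\delta\le1$, if
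$$\operatorname{dist}\big(x_l,\operatorname{span}(x_j,x_k)\big)\ge\delta\|x_l\|$$
for all comparisons $j,k\ne l$, possibly with $j=k$, unless $j,k,l$ are the three sides of a triangle. We write $\Lambda=\sqrt{\log(2N)}/\delta$.

Triangles must be exempt because $x_{ab}=x_{ac}-x_{bc}$. This is the identity that the Borda count exploits.

**Theorem 2.** *Let $d\ge5$ and $0<\varepsilon\le1/12$. On a $\delta$-separated dataset, every convex rule with $K$ parameters protects at most*
$$\Big(\frac12+C\varepsilon\Big)K^2+CK\Big(\frac\Lambda\varepsilon+\frac1{\varepsilon^2}\Big)$$
*comparisons. If the comparison graph has no triangle, it protects at most $32\Lambda K$. Both bounds hold even for protection with margin*
$$\gamma=\frac{\varepsilon\,\delta^{3/2}}{600\,\Lambda\sqrt{dN}}.$$

Call a dataset *$\sigma$-smoothed*, for $0<\sigma\le1$, if it arises as follows. We start from arbitrary points in the unit ball and an arbitrary comparison graph, and add independent $\mathcal N(0,\sigma^2I/d)$ noise to each point. The rule may be chosen after the noise is drawn.

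**Lemma 2 (◆).** *For $d\ge5$, with probability at least $1-2/\log(2N)$, a $\sigma$-smoothed dataset is $\delta$-separated with*
$$\delta=\frac{\sigma\,(N^3\log 2N)^{-1/(d-2)}}{16\,\big(1+\sqrt{\log(2N)/d}\big)}.$$

**Corollary 1.** *Fix $\sigma$. For $\sigma$-smoothed datasets, the following hold with probability tending to one as $N\to\infty$.*

*(a) Suppose that $d\ge9$ and all pairs are compared. Uniformly in $K\le m-1$, the largest fraction of comparisons protected by a convex rule with $K$ parameters is $(K/m)^2+o(1)$. The least number of parameters of a convex rule that satisfies PO is $(1-o(1))m$.*

*(b) Suppose that the comparisons are pairwise disjoint and $d\ge\log(2N)$. There is $c_\sigma>0$ such that protecting all of them, even with margin $c_\sigma/\sqrt{dN\log N}$, requires $K\ge c_\sigma N/\sqrt{\log N}$.*

*Proof.* In (a), Lemma 2 gives $\Lambda\le m^{6/7+o(1)}=o(m)$. The upper bound on the fraction follows from Theorem 2 by letting $\varepsilon\to0$ slowly.

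For the lower bound, choose a set $S$ of $K+1$ candidates and give them free rewards summing to zero. Use the loss $\ell_{ab}=(r(a)-r(b)-1)^2$ inside $S$ and zero loss elsewhere. The unique minimizer is the Borda score $r(a)=\frac1{K+1}\sum_{c\in S}s_{ac}$. If everyone prefers $a$ to $b$, then $s_{ab}=1$ and $s_{ac}\ge s_{bc}$ for all other $c$, so $r(a)>r(b)$. This rule protects $\binom{K+1}2$ pairs, and it satisfies PO when $K=m-1$.

In (b), Lemma 2 gives $\delta\ge\sigma/C$, and we apply the triangle-free bound. ∎

### 4.1 Proof of Theorem 2

A voter who is almost indifferent between $a$ and $b$ can still vary its other votes widely. We first show that this forces a certificate for $ab$ to ignore almost everything except $ab$ and the triangles through it. We then count how many such vectors fit into a space of dimension $K$. It suffices to treat the stated margin $\gamma$.

**Votes do not cancel.** The first step concerns weighted sums of the votes of a random voter.

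**Claim 1.** *Let $n_1,\dots,n_M$ be unit vectors in a Euclidean space, with $M\le N$ and $\langle n_i,n_j\rangle^2\le1-\delta^2$ for $i\ne j$. Let $g$ be uniform on the unit sphere. Then for all $J\in\mathbb R^M$,*
$$\|J\|^2\le14\Lambda\;\mathbb E\Big(\sum_iJ_i\operatorname{sgn}\langle g,n_i\rangle\Big)^2.$$

*Proof.* We have $\mathbb E[\operatorname{sgn}\langle g,n_i\rangle\operatorname{sgn}\langle g,n_j\rangle]=\frac2\pi\arcsin\langle n_i,n_j\rangle$. On $[-1,1]$,
$$\arcsin z=\sum_{k\ge0}c_kz^{2k+1},\qquad c_k=\frac{\binom{2k}k}{4^k(2k+1)},$$
and $c_k\ge\frac16k^{-3/2}$ for $k\ge1$. The expectation in the claim therefore equals $\frac2\pi\sum_kc_kJ^\top G_kJ$, where $(G_k)_{ij}=\langle n_i,n_j\rangle^{2k+1}$.

Each $G_k$ is positive semidefinite by the Schur product theorem. For $k\ge k_0=\lceil\Lambda^2\rceil$, its off-diagonal entries have size at most $e^{-\delta^2k}\le1/(2N)$, so $G_k\succeq I/2$. Since $\sum_{k\ge k_0}c_k\ge1/(3\sqrt{k_0})$ and $k_0\le2\Lambda^2$, the expectation is at least $\|J\|^2/(3\sqrt2\,\pi\Lambda)$. ∎

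**The shape of a certificate.** We now work in the space of all antisymmetric arrays on $\mathcal C$, which contains $\mathbb R^E$. For $t,u\in\mathbb R^{\mathcal C}$, put $(t\wedge u)_{ab}=t_au_b-t_bu_a$. Then
$$\langle t\wedge u,t'\wedge u'\rangle=\langle t,t'\rangle\langle u,u'\rangle-\langle t,u'\rangle\langle u,t'\rangle.\tag{2}$$
Let $e_a$ be the standard basis vectors of $\mathbb R^{\mathcal C}$, and let $e_{ab}=e_a\wedge e_b$. Let $\Pi$ be the orthogonal projection onto the space $W$ of Lemma 1, and define
$$\kappa_{ab}=\|\Pi e_{ab}\|^2,\qquad\kappa_a=\sum_b\kappa_{ab}.$$
The sum of $\kappa_{ab}$ over unordered pairs is $\operatorname{tr}\Pi\le K$. Hence $\sum_a\kappa_a\le2K$.

**Claim 2.** *Let $w$ be a certificate for $ab$ with $\|w\|=1$. Then*
$$w=\alpha\,e_{ab}+(e_a-e_b)\wedge t'+\zeta,$$
*where the three terms are orthogonal, $t'$ is supported on the common neighbors of $a$ and $b$, and*
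$$\alpha^2\le\kappa_{ab},\qquad\|\zeta\|^2\le28\Lambda\kappa_{ab}+\varepsilon.$$

*Proof.* Set $\alpha=w_{ab}$. Since $\alpha=\langle w,\Pi e_{ab}\rangle$, we have $\alpha^2\le\kappa_{ab}$.

Partition the other comparisons into classes. For each common neighbor $c$, the comparisons $ac$ and $bc$, oriented as written, form one class. Every remaining comparison is a class by itself. For a class $F$, put $J_F=\sum_{k\in F}w_k$. Define $\zeta_k=J_F/|F|$ for $k\in F$, and let $\zeta$ vanish on all other pairs. Then
$$w-\alpha e_{ab}-\zeta=\sum_c\tfrac12(w_{ac}-w_{bc})\,(e_a-e_b)\wedge e_c,$$
where $c$ runs over the common neighbors. This is the required decomposition, and $\|\zeta\|^2\le\sum_FJ_F^2$.

Let $u=x_{ab}/\|x_{ab}\|$. For each other comparison $k$, the projection of $x_k$ onto $u^\perp$ has length at least $\delta\|x_k\|$. Let $n_k$ be its direction. The vector $n_k=n_F$ depends only on the class $F$ of $k$, because $x_{ac}-x_{bc}=x_{ab}$. For distinct classes, separation shows that the sine of the angle between $n_F$ and $n_{F'}$ is at least $\delta$.

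Draw $g$ uniformly from the unit sphere of $u^\perp$, and put $v_\pm=\pm g+2\gamma u$. Almost surely both vectors are voters, and both prefer $a$ to $b$ with margin $\gamma$. Let
$$y=\frac{2\gamma\sqrt d}{\delta}=\frac{\varepsilon\sqrt\delta}{300\Lambda\sqrt N},$$
and let $B_k$ be the event $|\langle g,n_k\rangle|\le y/\sqrt d$. Outside $B_k$ we have $s(v_\pm)_k=\pm\operatorname{sgn}\langle g,n_k\rangle$. Applying (1) to both voters gives
$$\Big|\sum_FJ_F\operatorname{sgn}\langle g,n_F\rangle\Big|\le\alpha+2\sum_k|w_k|\mathbf 1_{B_k}.\tag{3}$$

As $\dim u^\perp\ge4$, the one-dimensional marginals of $g$ have density at most $\sqrt{d/(2\pi)}$, and the two-dimensional marginals have density at most $d/(2\pi)$. Hence $\Pr(B_k)\le y$. For $k,l$ in different classes, the two strips defining $B_k$ and $B_l$ meet in a parallelogram of area at most $4y^2/(d\delta)$, so $\Pr(B_k\cap B_l)\le y^2/\delta$. Using $2|w_kw_l|\le w_k^2+w_l^2$, we obtain
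$$\mathbb E\Big(\sum_k|w_k|\mathbf 1_{B_k}\Big)^2\le\max_k\sum_l\Pr(B_k\cap B_l)\le2y+\frac{Ny^2}\delta.$$
Now square (3), take expectations and apply Claim 1:
$$\sum_FJ_F^2\le14\Lambda\Big(2\alpha^2+16y+\frac{8Ny^2}\delta\Big)\le28\Lambda\kappa_{ab}+\varepsilon.\qquad∎$$

If there are no triangles, then $t'=0$ and $1=\alpha^2+\|\zeta\|^2\le29\Lambda\kappa_{ab}+\varepsilon$. Every protected pair then has $\kappa_{ab}\ge1/(32\Lambda)$, so there are at most $32\Lambda K$ of them. This proves the second bound.

**Regular pairs.** For the first bound, define
$$\beta_{ab}^2=\sum_{c,c'}\langle\Pi e_{ac},e_{bc'}\rangle^2.$$
The sum of $\beta_{ab}^2$ over all ordered pairs $(a,b)$ is at most $4\|\Pi\|_F^2\le4K$. Call a protected pair *regular* if $28\Lambda\kappa_{ab}\le\varepsilon$ and $\beta_{ab}\le\varepsilon$. The number of protected pairs that are not regular is at most
$$28\Lambda K/\varepsilon+2K/\varepsilon^2.\tag{4}$$

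**Claim 3.** *For each regular pair $ab$ there is a unit vector $t=t^{ab}=t^{ba}$ such that*
$$\|\Pi(e_a\wedge t)\|^2\ge1-6\varepsilon\quad\text{and}\quad\|\Pi(e_b\wedge t)\|^2\ge1-6\varepsilon.$$

*Proof.* In Claim 2 we have $\|\zeta\|^2\le2\varepsilon$ and
$$w-\zeta=(e_a-e_b)\wedge\big(t'+\tfrac\alpha2(e_a+e_b)\big).$$
The second factor is nonzero and orthogonal to $e_a-e_b$. Normalize it to obtain $t$. The array $(e_a-e_b)\wedge t$ has norm $\sqrt2$, and its inner product with the unit vector $w\in W$ is $\sqrt2\,\|w-\zeta\|$. Therefore
$$\|\Pi(e_a\wedge t)-\Pi(e_b\wedge t)\|^2\ge2\|w-\zeta\|^2\ge2-4\varepsilon.$$
By Cauchy–Schwarz, $|\langle\Pi(e_a\wedge t),e_b\wedge t\rangle|\le\beta_{ab}\le\varepsilon$. So the two squared norms in the claim sum to at least $2-6\varepsilon$. Each of them is at most $1$, and the claim follows. ∎

**Counting candidates.** Let $V$ be the set of candidates that belong to a regular pair. For $a\in V$, Claim 3 and Cauchy–Schwarz give $\kappa_a\ge\|\Pi(e_a\wedge t)\|^2\ge1/2$. Thus $|V|\le4K$.

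Let $U\subseteq V$ consist of the candidates $a$ that have $\kappa_a\le1/\varepsilon$ and belong to at least $1/\varepsilon^2$ regular pairs. At most $2\varepsilon K$ candidates violate the first condition. Hence the number of regular pairs that are not contained in $U$ is at most
$$(2\varepsilon K+\varepsilon^{-2})\,|V|\le8\varepsilon K^2+4K/\varepsilon^2.\tag{5}$$

**Claim 4.** $|U|\le K(1+15\varepsilon)/(1-6\varepsilon)^2$.

*Proof.* We construct $|U|$ nearly orthonormal vectors that lie close to $W$. Independently for each $a\in U$, choose a uniformly random regular pair $ab$ containing $a$. Set $t^a=t^{ab}$ and $f_a=e_a\wedge t^a$.

Fix distinct $a,c\in U$. Suppose that $ab$ is regular and $b\ne c$, and write $t=t^{ab}$. By (2) and Claim 3,
$$|t_c|=|\langle e_b\wedge t,e_{bc}\rangle|\le\|\Pi e_{bc}\|+\|(I-\Pi)(e_b\wedge t)\|\le\sqrt{\kappa_{bc}}+\sqrt{6\varepsilon}.$$
Each possible partner $b$ of $a$, including $b=c$, is chosen with probability at most $\varepsilon^2$. Consequently,
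$$\mathbb E\,(t^a_c)^2\le2\varepsilon^2\kappa_c+12\varepsilon+\varepsilon^2\le15\varepsilon.$$

By (2), $\langle f_a,f_c\rangle=-t^a_c\,t^c_a$, and the two factors are independent. Since each $t^c$ is a unit vector,
$$\mathbb E\sum_{a\ne c}\langle f_a,f_c\rangle^2\le15\varepsilon\sum_{c\in U}\mathbb E\sum_a(t^c_a)^2=15\varepsilon|U|.$$
Fix an outcome for which the sum on the left is at most $15\varepsilon|U|$, and put $H=\sum_{a\in U}f_af_a^\top$. Then $\|H\|_F^2\le(1+15\varepsilon)|U|$, and Claim 3 gives
$$(1-6\varepsilon)|U|\le\operatorname{tr}(\Pi H)\le\|\Pi\|_F\|H\|_F\le\sqrt{K(1+15\varepsilon)|U|}.\qquad∎$$

So $U$ contains at most $(1/2+O(\varepsilon))K^2$ pairs. Adding (4) and (5) proves Theorem 2. ∎

### 4.2 Ties and Non-Convex Losses

Under Definition 1, a tie in reward counts as a violation. For the Bradley–Terry loss, our bounds do not depend on this convention.

**Proposition 1 (◆).** *For a weighted Bradley–Terry rule, the bounds of Theorem 2 also apply to the number of comparisons $ab$ with $\phi(a)\ne\phi(b)$ on which no minimizer ever strictly reverses a unanimous preference of margin $\gamma$.*

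Convexity, on the other hand, cannot simply be dropped, because an arbitrary loss can encode a table of profiles. Choose profiles $q^1,\dots,q^M$ such that every vector of vote shares is within Euclidean distance less than $1/N$ of one of them. Take $K=1$. Put $\ell_{ab}(i)=(1-q^i_{ab})^2$ for $i=1,\dots,M$, and $\ell_{ab}=2$ elsewhere. Minimizing the loss then selects a nearest $q^i$. By a union bound, some voter of $q^i$ agrees with all preferences that have share greater than $1-1/N$ in $q^i$. Taking that voter's linear reward as $r_i$ gives a rule that satisfies PO.

## 5 Recovering Pareto Optimality by Dataset Design

In this section we use linear rewards and the Bradley–Terry loss. We describe comparisons by their difference vectors, and an indifferent voter splits its vote evenly. For data given by a measure $\mu$ on $\mathbb R^d$, the loss is
$$\mathcal L(\theta)=\int\Big(\log\Big(2\cosh\frac{\langle\theta,x\rangle}2\Big)-\frac{\langle\theta,x\rangle}2\sum_i\lambda_i\operatorname{sgn}\langle v_i,x\rangle\Big)\,d\mu(x).$$
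It is convex, and its minimizers are the solutions of
$$T(\theta)=\sum_i\lambda_iM(v_i),\tag{6}$$
where
$$T(\theta)=\int x\tanh\frac{\langle\theta,x\rangle}2\,d\mu,\qquad M(v)=\int x\operatorname{sgn}\langle v,x\rangle\,d\mu.$$

### 5.1 Comparison Distributions

Following Hollender and Kraiczy, we ask for PO in every direction. We say that $\mu$ *enforces PO* if, for every profile of nonzero voters and every $u\in\mathbb R^d$ with $\langle v_i,u\rangle>0$ for all $i$, every minimizer has $\langle\theta,u\rangle>0$. The integrand of the loss is even in $x$, so we may assume that $\mu$ is symmetric.

**Theorem 3.** *Let $d\ge2$, and let $\mu$ be a symmetric probability measure whose second moment matrix $S$ is finite and invertible. Then $\mu$ enforces PO if and only if it is elliptical, that is, the law of $S^{-1/2}x$ is invariant under orthogonal maps. In that case every minimizer is a positive multiple of $\sum_i\lambda_iv_i/\sqrt{v_i^\top Sv_i}$.*

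Up to a linear change of coordinates and an independent choice of lengths, the uniform distribution is therefore the only one that works.

*Proof.* Replace $x,u$ by $S^{-1/2}x,S^{-1/2}u$, and replace $\theta,v_i$ by $S^{1/2}\theta,S^{1/2}v_i$. This preserves all the relevant inner products, so we may assume $S=I$.

If $\mu$ is orthogonally invariant, then $M(v)$ is a fixed positive multiple of $v/\|v\|$, and $T(\theta)$ is a positive multiple of $\theta$. So (6) gives the stated formula, which implies PO.

Conversely, suppose that $\mu$ enforces PO. We use two nearly opposite voters, as in Proposition 1 of Hollender and Kraiczy. The Jacobian of $T$ is continuous and positive definite, and equals $I/2$ at the origin. Thus $T$ is a homeomorphism onto an open set.

Fix $v\neq0$ with $\mu(v^\perp\setminus\{0\})=0$. Almost every $v$ has this property. For $t\in[0,1)$, give the voters $\pm v$ weights $(1\pm t)/2$. The loss is at least $\frac{1-t}2\int|\langle\theta,x\rangle|\,d\mu$, so it has a minimizer, namely $\theta_t=T^{-1}(tM(v))$.

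For nonzero $u\perp v$, replace these voters by $\pm v+\eta u$ with $\eta>0$. Both now prefer $u$, and $M(\pm v+\eta u)\to\pm M(v)$ as $\eta\to0$. The new minimizers therefore exist for small $\eta$ and converge to $\theta_t$. Hence $\langle\theta_t,u\rangle\ge0$ for every $u\perp v$, which forces $\theta_t=\tau v$ for some scalar $\tau=\tau(t)$. Taking the inner product of (6) with $v$ gives
$$\int\langle v,x\rangle\tanh\frac{\tau\langle v,x\rangle}2\,d\mu=t\int|\langle v,x\rangle|\,d\mu.$$
As $\tau$ runs over $[0,\infty)$, the left side increases strictly from $0$ towards $\int|\langle v,x\rangle|\,d\mu$. So every $\tau>0$ arises from some $t$, and $T(\tau v)$ is a multiple of $M(v)$ for all $\tau>0$. Dividing by $\tau$ and letting $\tau\to0$ shows that $M(v)$ is parallel to $v$. By continuity, $T(\theta)$ is parallel to $\theta$ for every $\theta$.

It follows that $\int\log\cosh(\langle\theta,x\rangle/2)\,d\mu$ depends only on $\|\theta\|$. Differentiating twice along rays, we find that for each $\tau>0$ the integral
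$$\int\langle v,x\rangle^2\operatorname{sech}^2\frac{\tau\langle v,x\rangle}2\,d\mu$$
is the same for all unit vectors $v$.

Let $X_v$ have the law of $|\langle v,x\rangle|/2$ under the probability measure $\langle v,x\rangle^2d\mu$. Let $Z>0$ be independent of $X_v$, with $\Pr(Z>z)=\operatorname{sech}^2z$. The integral above equals $\Pr(Z>\tau X_v)$, so the law of $\log Z-\log X_v$ does not depend on $v$. The variable $\log Z$ has exponential tails, so its characteristic function is analytic and has only isolated zeros. Hence the law of $X_v$ does not depend on $v$.

Undoing the weighting and using symmetry, we see that $\langle v,x\rangle$ has the same law under $\mu$ for all unit $v$. By the Cramér–Wold theorem, $\mu$ is orthogonally invariant. ∎

### 5.2 Finite Designs

By Theorem 3, no finite dataset of full rank enforces PO in every direction. One can nevertheless protect any finite set of rational directions.

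**Theorem 4 (◆).** *Let $d\ge2$, $B\ge1$ and $R=10dB^2$. Train on the vectors $x\in\mathbb Z^d$ with $0<\|x\|\le R^2$, using weights $e^{-\pi\|x\|^2/R^2}$ and a regularizer $\eta\|\theta\|^2$ with any $\eta\ge0$. Let $u\in\mathbb Z^d$ with $\|u\|\le B$. If all voters satisfy $\langle v_i,u\rangle>0$, then every minimizer satisfies $\langle\theta,u\rangle>0$.*

The design has $(dB)^{O(d)}$ comparisons and does not depend on the voters. After clearing denominators, it yields PO on any finite set of rational candidates. It also shows that Theorem 1 needs the assumption of general position.

### 5.3 Random Samples

If a margin is acceptable, far fewer comparisons suffice.

**Proposition 2 (◆).** *Train with equal weights on $N>d$ independent standard Gaussian difference vectors, and let $\gamma=C\sqrt{d\log(eN/d)/N}$. With probability at least $0.9$, the following holds for all profiles and all $u\in\mathbb R^d$. If $\langle v_i,u\rangle>\gamma\|v_i\|\|u\|$ for every $i$, then every minimizer satisfies $\langle\theta,u\rangle>0$.*

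For $d\ge\log(2N)$, Corollary 1(b) shows that no convex rule with $o(N/\sqrt{\log N})$ parameters improves this margin by more than a factor $O(d\log N)$, even on the training comparisons.

## 6 Discussion and Future Directions

Under convex loss-based training, exact PO is a property of exceptional data. On typical data, no advance choice of weights, features and losses protects asymptotically more pairs than a lookup table of the same size. A designer who needs a guarantee can accept a small margin, use a design with exact linear dependencies, or use a rule that treats pairs differently according to their votes.

Several questions remain. First, our bounds do not cover global minimizers of non-convex losses, so they do not subsume the theorem of Hollender and Kraiczy on networks with one hidden layer. Section 4.2 shows that an extension must restrict the loss in some other way.

Second, our violations concern worst-case profiles with up to $K+1$ voters. It would be useful to know what can be guaranteed for two or three principles. We have also not optimized the lower bounds on $d$ in our statements.

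Finally, the design in Theorem 4 has size exponential in $d$. We do not know whether this is necessary for protecting a given set of polynomially many pairs.

## A Missing Proofs from Section 4

**Proof of Lemma 2.** Fix $j,k,l$ as in Definition 2, and write $l=ab$. Let $S$ be the connected component of $a$ in the graph with edges $j$ and $k$. Then $|S|\le3$, and $b\notin S$ because $j,k,l$ do not form a triangle.

Condition on the noise outside $S$ and on the deviations of the noise inside $S$ from its average. This fixes $x_j$ and $x_k$. It leaves $x_l$ Gaussian with covariance $\sigma^2I/(d|S|)$.

Project $x_l$ onto a $(d-2)$-dimensional subspace orthogonal to $x_j$ and $x_k$. The projection has density at most $(3d/(2\pi\sigma^2))^{(d-2)/2}$. A ball of radius $t\sigma$ in this subspace has volume at most $(2\pi et^2\sigma^2/(d-2))^{(d-2)/2}$. Hence, for $d\ge5$,
$$\Pr\big[\operatorname{dist}(x_l,\operatorname{span}(x_j,x_k))\le t\sigma\big]\le\Big(\frac{3ed\,t^2}{d-2}\Big)^{(d-2)/2}\le(4t)^{d-2}.$$
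Take $t=\frac14(N^3\log2N)^{-1/(d-2)}$. By a union bound, all these distances exceed $t\sigma$ except with probability $1/\log(2N)$.

By Gaussian concentration, a given noise vector has norm greater than $1+2\sqrt{\log(2N)/d}$ with probability at most $(2N)^{-2}$. There are $m\le2N$ noise vectors. So, except with probability $1/(2N)$, all difference vectors have norm at most $4+4\sqrt{\log(2N)/d}$. Dividing the two bounds gives the lemma. ∎

**Proof of Proposition 1.** The proof of Theorem 2 uses only that a certificate is a nonzero vector of $W$ satisfying (1) with $\ge$ in place of $>$. We show that each comparison in the statement has such a vector.

In Lemma 1 take $\theta_0=0$. Then $Ys=-\frac12\sum_{ab\in E}\omega_{ab}s_{ab}(\phi(a)-\phi(b))$, and
$$\mathcal L_p(\theta)=\Phi(\theta)+\langle\theta,Ys\rangle,\qquad\Phi(\theta)=\sum_{ab\in E}\omega_{ab}\log\Big(2\cosh\frac{\langle\theta,\phi(a)-\phi(b)\rangle}2\Big).$$
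The gradient $\nabla\Phi$ is continuous, vanishes at $0$, and takes values in the range of $Y$.

Let $Q$ be as in Lemma 1, and suppose that $Q$ contains a neighborhood of $0$ in the range of $Y$. Put $\theta=\eta(\phi(b)-\phi(a))$ with $\eta>0$ small. Then $-\nabla\Phi(\theta)\in Q$. So $\theta$ is a minimizer for a profile in which everyone prefers $a$ to $b$ with margin $\gamma$. But $r_\theta(b)>r_\theta(a)$, contrary to assumption.

Hence some nonzero $y$ in the range of $Y$ has nonnegative inner product with all of $Q$. The vector $w=Y^\top y$ is nonzero and has the required property. ∎

## B Missing Proofs from Section 5

**Proof of Theorem 4.** Write $\rho(x)=e^{-\pi\|x\|^2/R^2}$. Suppose that all voters prefer $u$ but a minimizer has $\langle\theta,u\rangle\le0$. Define
$$F(x)=\sum_i\lambda_i\operatorname{sgn}\langle v_i,x\rangle-\tanh\frac{\langle\theta,x\rangle}2.$$
Then $|F|\le2$, $F(0)=0$ and $F(u)\ge1$. Moreover, $F$ is nondecreasing along every line in direction $u$. Taking the inner product of the first-order condition with $u$ gives
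$$\sum_{x\in\mathbb Z^d,\ \|x\|\le R^2}\rho(x)F(x)\langle x,u\rangle=4\eta\langle\theta,u\rangle\le0.\tag{7}$$
We show that this sum is in fact positive.

Partition $\mathbb Z^d$ into cosets $L$ of $\mathbb Zu$. The points of a coset are $y+(\alpha+n)u$ with $n\in\mathbb Z$, for some $y\perp u$ and $\alpha\in\mathbb R$. Put $h=R/\|u\|$, so that $h^2\ge10dR$. By Poisson summation,
$$G(\alpha):=\sum_ne^{-\pi(\alpha+n)^2/h^2}=h\sum_{k\in\mathbb Z}e^{-\pi h^2k^2}e^{2\pi ik\alpha}.$$
Therefore $G(\alpha)\ge h/2$ and $|G'(\alpha)|\le6\pi he^{-\pi h^2}$. Since
$$\sum_{x\in L}\rho(x)=\rho(y)G(\alpha)\qquad\text{and}\qquad\sum_{x\in L}\rho(x)\langle x,u\rangle=-\frac{R^2}{2\pi}\rho(y)G'(\alpha),$$
we obtain
$$\Big|\sum_{x\in L}\rho(x)\langle x,u\rangle\Big|\le6R^2e^{-10\pi dR}\sum_{x\in L}\rho(x).$$

Let $F_L$ be the value of $F$ at the first point of $L$ with $\langle x,u\rangle\ge0$. By monotonicity, $(F(x)-F_L)\langle x,u\rangle\ge0$ on $L$. On the coset $\mathbb Zu$ we have $F_L=0$, and the point $u$ contributes $\rho(u)F(u)\|u\|^2\ge1/2$. Using $\sum_{x\in\mathbb Z^d}\rho(x)\le(1+R)^d$, we conclude that
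$$\sum_{x\in\mathbb Z^d}\rho(x)F(x)\langle x,u\rangle\ge\frac12-12R^2(1+R)^de^{-10\pi dR}.$$

It remains to remove the terms with $\|x\|>R^2$. For these, $\rho(x)^{1/2}\le e^{-\pi R^2/2}$. We also have $\|x\|\rho(x)^{1/4}\le R$ for all $x$, and $\sum_x\rho(x)^{1/4}\le(1+2R)^d$. So these terms contribute at most $2BR(1+2R)^de^{-\pi R^2/2}$ in absolute value.

Since $R\ge10d\geq 20$, each of the two error terms is at most $2(3R)^{d+2}e^{-5\pi dR}<1/8$. The sum in (7) is therefore at least $1/4$, a contradiction. ∎

**Proof of Proposition 2.** Let $x_1,\dots,x_N$ be the sample, and put
$$\Delta=\sup_H\Big\|\frac1N\sum_kx_k\mathbf 1_H(x_k)-\mathbb E[x\mathbf 1_H(x)]\Big\|,$$
where $H$ ranges over open affine halfspaces. We bound $\mathbb E\Delta$ by symmetrizing with random signs and conditioning on the sample.

The halfspaces cut out at most $(eN/(d+1))^{d+1}$ subsets of the sample, by Sauer's lemma. The norm is determined within a factor of two by a fixed net of $5^d$ unit vectors. For each subset and each net vector, the signed sum is subgaussian with variance proxy at most $\|X\|_{\rm op}^2$, where $X$ is the data matrix. Since $\mathbb E\|X\|_{\rm op}\le\sqrt N+\sqrt d\le2\sqrt N$, the maximal inequality for subgaussian variables gives $\mathbb E\Delta=O(\sqrt{d\log(eN/d)/N})$. By Markov's inequality, if $C$ is large enough, then $4\Delta<\sqrt{2/\pi}\,\gamma$ with probability at least $0.9$.

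The function $\operatorname{sgn}\langle v,\cdot\rangle$ is a difference of two halfspace indicators. The function $\tanh(\langle\theta,\cdot\rangle/2)$ is an average of such differences, because $\tanh(z/2)=\mathbb E[\mathbf 1_{z>Z}-\mathbf 1_{z<-Z}]$ when $Z>0$ has distribution function $\tanh(\cdot/2)$. Hence the empirical versions of $T$ and $M$ are uniformly within $2\Delta$ of their Gaussian versions.

For the Gaussian measure, $M(v)=\sqrt{2/\pi}\,v/\|v\|$, and $T(\theta)$ is a positive multiple of $\theta$. Let $\theta$ be an empirical minimizer, and let $u$ be a unit vector as in the statement. The empirical form of (6) gives
$$\langle T(\theta),u\rangle\ge\sqrt{2/\pi}\,\gamma-4\Delta>0,$$
and so $\langle\theta,u\rangle>0$. ∎
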